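\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\FMV}{\mathit{FMV}}
\newcommand{\SDP}{\mathit{SDP}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\f}{\mathtt{f}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\meta}[2]{#1\langle #2\rangle}
\newcommand{\rul}{\Rightarrow}
\newcommand{\red}{\Rightarrow_{\R}}
\newcommand{\reds}{\Rightarrow_{\R}^*}
\newcommand{\arrdp}{\Rrightarrow}
\newcommand{\acc}{\unrhd_{\mathtt{acc}}}
\newcommand{\tr}{\hookrightarrow}
\newcommand{\ul}[1]{\underline{\mathtt{#1}}}

\begin{document}

\title{Static higher-order dependency pairs:\\ an optimal restriction and a complete method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The static dependency pair framework of Fuhs and Kop rests on a chain
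theorem for higher-order rewrite systems that are properly applied and
accessible function passing. Its converse fails. We strengthen this
theorem in three ways:
(1) We drop the first restriction, replace the second by a strictly
weaker \emph{positivity} condition, and still obtain computable,
formative chains.
(2) We show that positivity is optimal. For finite left-linear systems
that do not match on bound variables, it is the weakest condition on
pattern matching that makes static dependency pairs sound, and it is
decidable in polynomial time.
(3) We equip the pairs with \emph{guards} and prove, with no
restriction at all, that a system is non-terminating if and only if it
has an infinite guarded chain. Functions that are simply passed as
arguments, as in $\sy{map}$ or $\sy{fold}$, need no collapsing pairs.
\end{abstract}

\section{Introduction}

Higher-order term rewriting combines rewrite rules with the simply
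typed $\lambda$-calculus, and serves as a model of functional programs
and of equational reasoning with binders. Many questions about such
systems start with \emph{termination}.

For first-order systems, the \emph{dependency pair (DP)} method
\cite{AG00,GTS05} gives an exact reformulation: a system terminates if
and only if there is no infinite chain of function calls. At higher
types the method splits in two. \emph{Dynamic} DPs \cite{KR12,FK18}
remain exact, but they include a \emph{collapsing} pair for every
applied functional meta-variable, and such pairs are hard to analyse.
\emph{Static} DPs \cite{Bla06,KISB09,SKB11} record only the calls that
are visible in the rules.

The main theorem of Fuhs and Kop \cite[\S\,4]{FK19} states that a
non-terminating system has an infinite \emph{computable},
\emph{formative} chain of static DPs, provided that it is
\emph{properly applied} (PA) and \emph{accessible function passing}
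(AFP). This leaves two gaps. First, the restrictions exclude harmless
rules such as
\[
\sy{map}\ (\sy{comp}\ F\ G)\ L \rul \sy{map}\ F\ (\sy{map}\ G\ L).
\]
Second, a terminating system may have an infinite chain. This happens
already for the usual recursion over trees with lists of children,
\[
\sy{walk}\ (\sy{node}\ L) \rul
\sy{node}\ (\sy{map}\ (\lambda x.\sy{walk}\ x)\ L),
\]
since the static pair forgets which terms can be substituted for $x$.
In this paper we address both gaps.

\medskip
\emph{Detailed contributions.}
Thm.~\ref{thm:static} proves the chain theorem for all \emph{positive}
systems, a class that strictly contains the AFP systems, whether
properly applied or not. Thm.~\ref{thm:optimal} shows that this cannot
be improved for finite left-linear systems that do not match on bound
variables: if such a system is not positive, then its patterns can be
used to build a non-terminating system without any DPs.
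Thm.~\ref{thm:complete} has no hypothesis and characterises
termination by \emph{guarded} chains.

One might hope for a single statement with all these virtues: guarded,
computable chains that use only static pairs on every positive system.
We show that this is false, even for PA-AFP systems
(Ex.~\ref{ex:limit1} and~\ref{ex:limit2}). Static calls alone do
characterise termination of positive systems if their whole context is
retained (Thm.~\ref{thm:thread}).

\medskip
\emph{Related Work.}
Since \cite{FK19}, static DPs have been carried over to dependent types
\cite{BGH19}, to constrained rewriting without $\lambda$ \cite{GHKV24}
and to innermost rewriting \cite{FGK25}. Both \cite{BGH19} and
\cite{GHKV24} handle partial applications by adding arbitrary
arguments, and we borrow that device to remove PA. The checkable
criteria there are plain function passing and AFP respectively.
Kusakari \cite{Kus18} gives a semantic condition in which the
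computability predicate is a parameter.

Accessibility goes back to \cite{BJO02}; see also \cite{Bla16}. Our
positivity condition, and the idea of turning a negative cycle into a
self-application, are modelled on Mendler's characterisation of the
recursive type equations that preserve strong normalisation
\cite{Men91} (see also \cite[\S\,7]{DN09}). Here the condition is
imposed on paths through patterns, which may cross binders and partial
applications.

Dynamic DPs are complete for left-linear systems \cite{KR12}, and for
all systems in the form of \cite{FK18}. For static DPs, completeness
was known for chains whose pairs introduce no fresh meta-variables
\cite{FK19}. The closest relative of Thm.~\ref{thm:complete} is the
sound and complete method of Kuwahara et al.\ \cite{KTUK14}, which
relates the calls that really occur in a call-by-value program. In
rewriting we must also deal with arbitrary start terms, reduction under
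binders and matching on functions. Congruence rules in proof assistants
\cite{Kra10} serve a similar purpose to our guards. The word ``hidden''
is taken from context-sensitive DPs \cite{AGL10}, and labelled copies
of function symbols are used to prove normalisation in, e.g.,
\cite{Ber05}.

\smallskip
\emph{Organisation of the paper.}
\S\,\ref{sec:prelim} fixes notation. \S\,\ref{sec:restrictions}
defines positive systems and their computability predicate.
\S\,\ref{sec:static} treats soundness and optimality of static DPs, and
\S\,\ref{sec:guarded} treats guarded chains.
\S\,\ref{sec:conclusions} lists what remains open. The appendix
contains complete proofs.

\section{Preliminaries}\label{sec:prelim}

We work with the \emph{Algebraic Functional Systems with
Meta-variables} (AFSMs) of \cite{FK19}, from which the notions in this
section are taken.

\subsection{Higher-order term rewriting using AFSMs}

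Types are built from \emph{sorts} (or \emph{base types}) with $\to$.
\emph{Terms} are simply typed $\lambda$-terms over function symbols and
variables, modulo $\alpha$-conversion. \emph{Meta-terms} may also
contain expressions $\meta{Z}{s_1,\dots,s_k} : \tau$, where $Z :
\sigma_1 \to \dots \to \sigma_k \to \tau$ is a \emph{meta-variable} of
\emph{arity} $k$ and $s_i : \sigma_i$. We write $\FV(s)$ and $\FMV(s)$
for the free variables and the meta-variables of $s$, and $s \rhd t$ if
$t$ is a proper sub-meta-term of $s$. Each meta-term has the form $h\
s_1 \cdots s_n$, where the \emph{head} $h$ is not an application. Its
\emph{prefixes} are the meta-terms $h\ s_1 \cdots s_j$ with $j \le n$.

A \emph{pattern} has the form $\meta{Z}{x_1,\dots,x_k}$ with distinct
variables $x_i$, or $\lambda x.\ell$, or $a\ \ell_1 \cdots \ell_n$,
where $a$ is a function symbol or variable and $\ell,\ell_i$ are
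patterns. A \emph{substitution} $\gamma$ maps variables to terms and
each $Z$ of arity $k$ to a term $\lambda x_1 \dots x_k.b$; then
$\meta{Z}{\vec s}\gamma = b[\vec x := \vec s\gamma]$. (In \cite{FK19},
$\gamma(Z)$ may have fewer abstractions, but $\eta$-expanding it
changes no instance.) Bound variables are always chosen fresh.

A \emph{rule} $\ell \rul r$ consists of closed meta-terms of equal
type, where $\ell$ is a pattern $\f\ \ell_1 \cdots \ell_n$ and $\FMV(r)
\subseteq \FMV(\ell)$. The symbol $\f$ is then \emph{defined}; the
other symbols are \emph{constructors}. An AFSM is given by a possibly
infinite set $\R$ of rules, and $\red$ is the least monotonic relation
that contains $\beta$-reduction and all instances of rules. Adding
constructors does not affect termination, as they can be replaced by
variables. As in \cite{FK19}, we add them freely.

An \emph{extended rule} is $\ell\ \vec X \rul r\ \vec X$, for a rule
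$\ell \rul r$ and zero or more fresh meta-variables $\vec X$ of arity
$0$. A \emph{head step} is an instance of an extended rule, or a step
$(\lambda x.s)\ u\ \vec v \Rightarrow_\beta s[x:=u]\ \vec v$.

We use three standard facts. If $\gamma \reds \gamma'$ pointwise, then
$s\gamma \reds s\gamma'$. A term that starts an infinite $(\red \cup
\rhd)$-sequence is non-terminating. The relation $\Rightarrow_\beta
\cup \rhd$ is well-founded, also on meta-terms.

\subsection{Dependency pairs and chains}

For each defined $\f$ let $\f^\sharp$ be a new constructor of the same
type, and let $(\f\ \vec s)^\sharp = \f^\sharp\ \vec s$. A \emph{DP} is
a triple $\ell \arrdp p\ (A)$ of a closed pattern $\f^\sharp\ \vec
\ell$, a closed meta-term $\g^\sharp\ \vec p$ and a set $A$ of
conditions $Z:i$. A substitution \emph{respects} $A$ if $\gamma(Z) =
\lambda \vec x.b$ with $x_i \in \FV(b)$ for all $Z:i$ in $A$.

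\begin{definition}[Chain]
A \emph{$(\mathcal P,\R)$-chain} is a sequence of DPs $\ell_i \arrdp
p_i\ (A_i)$ from $\mathcal P$, with terms $s_i = \ell_i\gamma_i$ and
$t_i = p_i\gamma_i$, such that $\gamma_i$ respects $A_i$ and $t_i \reds
s_{i+1}$. It is \emph{minimal} if the arguments of all $t_i$ terminate.
It is \emph{formative} if each reduction $t_i \reds s_{i+1}$ is
$\ell_{i+1}$-formative.

Here $s \reds \ell\gamma$ is \emph{$\ell$-formative} in the following
cases:
\begin{enumerate}[label=(\roman*)]
\item some meta-variable occurs twice in $\ell$, or occurs below a
  binder $\lambda x$ of $\ell$ without having $x$ as an argument;
\item $\ell = \meta{Z}{\vec x}$ and $s = \ell\gamma$;
\item $\ell = a\ \vec\ell$, $s = a\ \vec s$ and each $s_i \reds
  \ell_i\gamma$ is $\ell_i$-formative;
\item $\ell = \lambda x.\ell'$, $s = \lambda x.s'$ and $s' \reds
  \ell'\gamma$ is $\ell'$-formative;
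\item the reduction is a head $\beta$-step followed by an
  $\ell$-formative reduction;
\item $\ell$ is not of the form $\meta{Z}{\vec x}$ and, for some
  extended rule $\ell' \rul r'$, $s \reds \ell'\delta$ is
  $\ell'$-formative and $r'\delta \reds \ell\gamma$ is
  $\ell$-formative.
\end{enumerate}
\end{definition}

\begin{lemma}[{\cite[App.~B.1]{FK19}}]\label{lem:formative}
If $s$ terminates and $s \reds \ell\gamma$ for a pattern $\ell$, then
there are a substitution $\gamma' \reds \gamma$ and an $\ell$-formative
reduction $s \reds \ell\gamma'$.
\end{lemma}

This holds for every AFSM; we recall the proof in
Appendix~\ref{app:static}.

\section{Restrictions}\label{sec:restrictions}

Static DPs need some restriction. The rule $\sy{ap}\ (\sy{lm}\ F) \rul
F$, with $\sy{lm} : (\sy o \to \sy o) \to \sy o$, encodes the untyped
$\lambda$-calculus and has no DPs. We therefore limit the ways in which
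a rule may extract a meta-variable from its arguments.

\subsection{Positive AFSMs}

\begin{definition}[Paths]
A \emph{selection} $(\f,n,i)$ leads from a meta-term $\f\ s_1 \cdots
s_n$ to $s_i$. There are two \emph{binder letters}, called \emph{live}
and \emph{idle}, and both lead from $\lambda x.s$ to $s$. A \emph{path}
is a word $w$ of selections and binder letters that starts with a
selection and can be followed in some meta-term $s$. We write $s|_w$
for the result. An \emph{access set} is a set $\A$ of paths that
contains, with each path, all its suffixes that start with a selection.
\end{definition}

The types of $s$, of $s|_w$ and of the variables bound along $w$ depend
only on $w$.

\begin{definition}[Positivity]
The nodes of the graph $G(\A)$ are all types. Each type $\sigma \to
\tau$ has a negative edge to $\sigma$ and a positive edge to $\tau$.
For each $w \in \A$, followed in $s$, the type of $s$ has a positive
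edge to the type of $s|_w$, and a negative edge to the type of each
variable bound at a live letter.

The set $\A$ is \emph{positive} if each type can be given an ordinal
\emph{rank} and a \emph{sign} such that no edge increases the rank, and
an edge between types of equal rank preserves the sign exactly if it is
positive. An \emph{odd cycle} is a closed walk with an odd number of
negative edges.
\end{definition}

\begin{definition}[Positive AFSM]\label{def:positive}
Given $\A$, let $\acc$ be the least reflexive and transitive relation
such that:
\begin{enumerate}[label=(\alph*)]
\item $\lambda x.s \acc s$;
\item $s \acc s|_w$ if $w \in \A$ and no variable bound at an idle
  letter is free in $s|_w$;
\item $x\ s_1 \cdots s_n \acc s_i$ if $x$ is a variable and $x \notin
  \FV(s_i)$.
\end{enumerate}
An AFSM is \emph{$\A$-passing} if for all rules $\f\ \vec\ell \rul r$
and all $Z \in \FMV(r)$ we have $\ell_i \acc \meta{Z}{\vec x}$ for some
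$i$ and $\vec x$. It is \emph{positive} if it is $\A$-passing for some
positive access set $\A$.
\end{definition}

For comparison, AFP \cite{FK19} starts from a quasi-ordering $\succeq$
on sorts with well-founded strict part $\succ$. For $\f : \sigma_1 \to
\dots \to \sigma_m \to \iota$, it puts $i \in \mathit{Acc}(\f)$ if
$\iota \succeq \kappa$ for the sorts $\kappa$ at positive positions of
$\sigma_i$, and $\iota \succ \kappa$ for those at negative positions.
Meta-variables must be reached by steps (a), by selections $(\f,n,i)$
with $i \in \mathit{Acc}(\f)$, and by steps (c) that satisfy a further
condition on sorts.

\begin{lemma}\label{lem:positive}
A finite access set $\A$ is positive if and only if $G(\A)$ has no odd
cycle. Every AFP AFSM is positive.
\end{lemma}

The proof is in Appendix~\ref{app:comp}. The next two examples are
positive but not AFP, for different reasons.

\begin{example}[Matching on a partial application]\label{ex:comp}
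Let $F,G : \sy{nat} \to \sy{nat}$ in
\[
\begin{array}{rcl}
\sy{map}\ F\ \sy{nil} &\rul& \sy{nil} \\
\sy{map}\ F\ (\sy{cons}\ H\ T) &\rul& \sy{cons}\ (F\ H)\ (\sy{map}\ F\ T) \\
\sy{map}\ (\sy{comp}\ F\ G)\ L &\rul& \sy{map}\ F\ (\sy{map}\ G\ L) \\
\sy{comp}\ F\ G\ X &\rul& F\ (G\ X)
\end{array}
\]
AFP would require $\sy{nat} \succ \sy{nat}$. However, the paths
$(\sy{comp},2,i)$ only add positive loops at $\sy{nat} \to \sy{nat}$,
and the paths $(\sy{cons},2,i)$ add positive edges between sorts. So
there is no odd cycle.
\end{example}

\begin{example}[Coroutines]\label{ex:coroutine}
In the style of \cite{SM06}, let $\sy{src} : (\sy{sink} \to \sy{res})
\to \sy{source}$ and $\sy{snk} : (\sy{nat} \to \sy{source} \to
\sy{res}) \to \sy{sink}$, with rules
\[
\begin{array}{c}
\sy{pull}\ (\sy{src}\ F)\ K \rul F\ K \qquad\qquad
\sy{push}\ (\sy{snk}\ G)\ N\ P \rul G\ N\ P \\
\sy{count}\ (\sy s\ N) \rul
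  \sy{src}\ (\lambda k.\sy{push}\ k\ N\ (\sy{count}\ N))
\end{array}
\]
AFP would require $\sy{source} \succ \sy{sink} \succ \sy{source}$. For
$\A = \{(\sy{src},1,1),(\sy{snk},1,1)\}$ the only cycle has two
negative edges, so the AFSM is positive.
\end{example}

\subsection{Computability}

Fix $\R$ and a positive access set $\A$. Our predicate differs from the
usual ones in two respects. A term of functional type can be inspected
along a path, as well as applied. Moreover, to justify clause (c) at
all types, we use constructors that detect one particular argument.

For every type $\sigma = \sigma_1 \to \dots \to \sigma_m \to \iota$,
index $i$ and term $u : \sigma_i$ we add a constructor
$\sy{trap}_{\sigma,i,u} : \sigma$, a \emph{trap for $u$}. We do so in
$\omega$ rounds, so $u$ may itself contain traps. A term is
\emph{quiet} if it cannot be written as $D[\sy{trap}_{\sigma,i,u}\ s_1
\cdots s_{i-1}\ u]$ for a context $D$ that binds no free variable of
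$u$.

For a set $I$ of terms, let $t \leadsto_I t\ u$ for all $u \in I$ of
suitable type. Also let $t \leadsto_I t'$ if $t'$ results from
following a path of $\A$ in $t$, where a binder letter now leads from
$\lambda x.s$ to $s[x:=u]$. Here $u \in I$ if the letter is live, and
$u$ is a variable if it is idle.

\begin{theorem}\label{thm:C}
There is a set $C$ of terms such that $t \in C$ if and only if every
$(\red \cup \leadsto_C)$-sequence from $t$ is finite and consists of
quiet terms.
\end{theorem}

\begin{proof}[sketch]
The condition is antitone in $C$. It becomes monotone, rank by rank, if
we reverse inclusion at the types of negative sign. The full proof is
in Appendix~\ref{app:comp}. \qed
\end{proof}

We call the elements of $C$ \emph{computable}.

\section{Static higher-order dependency pairs}\label{sec:static}

Complete proofs for this section are in Appendix~\ref{app:static}.

\subsection{Soundness for positive AFSMs}

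As in \cite{FK19}, we write $s \unrhd_A t$ if $t$ is reached from $s$
by zero or more of the following moves: from $\lambda x.u$ to $u$; from
$h\ \vec s$ to some $s_i$; a head $\beta$-step; and from $\meta{Z}{\vec
t}\ \vec s$ to $t_i$, provided $Z:i$ is in $A$. The meta-term
$\mathit{metafy}(s)$ is $s$ with its free variables replaced by fresh
meta-variables of arity $0$.

For each defined $\f$ we fix a number $k(\f)$ of arguments that its
type permits, and that no left-hand side with head $\f$ exceeds.

\begin{definition}[$\SDP$]
Let $\ell \rul r$ be an extended rule in which the head $\f$ has
$k(\f)$ arguments, and let $r \unrhd_A \g\ \vec p$ with $\g$ defined.
Obtain $p$ from $\mathit{metafy}(\g^\sharp\ \vec p)$ by dropping final
arguments, or appending fresh meta-variables, until there are $k(\g)$
arguments. The set $\SDP(\R)$ consists of all resulting DPs
$\ell^\sharp \arrdp p\ (A)$, where for each $\ell$ and $p$ we keep only
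the minimal sets $A$.
\end{definition}

An AFSM is PA if all left-hand sides of each $\f$ have the same number
of arguments, and all occurrences of $\f$ in right-hand sides have at
least that many. Taking this number for $k(\f)$ gives the pairs of
\cite{FK19}. Taking $k(\f)$ maximal gives pairs as in \cite{GHKV24}.

\begin{definition}[Computable chain]
A chain is \emph{computable} if $(\lambda \vec x.v)\gamma_i$ is
computable whenever $p_i \unrhd_B v$, $\gamma_i$ respects $B$ and
$\FV(v) = \{\vec x\}$.
\end{definition}

Computable terms terminate, so computable chains are minimal.

\begin{theorem}\label{thm:static}
If a positive AFSM $\R$ is non-terminating, then there is an infinite
computable formative $(\SDP(\R),\R)$-chain.
\end{theorem}

\begin{proof}[sketch]
We follow \emph{critical} terms: those that are not computable, while
their applications to computable terms are. A critical term $\f\ \vec
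s$ with computable arguments reduces to a head redex with a critical
contractum. The meta-variables of the right-hand side have computable
values, so a minimal non-computable part of it yields the next call.
\qed
\end{proof}

\begin{example}
In Ex.~\ref{ex:comp}, two of the three DPs replace the first argument
of $\sy{map}^\sharp$ by a proper subterm. The third keeps that argument
and replaces the second by a proper subterm. In
Ex.~\ref{ex:coroutine}, an infinite chain could only use
$\sy{count}^\sharp\ (\sy s\ N) \arrdp \sy{count}^\sharp\ N$. So neither
AFSM has an infinite minimal chain, and both terminate.
\end{example}

\emph{Discussion:} The processors of \cite{FK19} that need only minimal
or formative chains apply unchanged. The proof uses $C$ only through
Lemmas~\ref{lem:C} and~\ref{lem:access}. For an AFP AFSM, the predicate
of \cite{FK19} has the same properties with respect to its own
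accessibility relation, so it can be used instead, together with the
computable subterm criterion.

\subsection{Optimality}

Say that static DPs are \emph{sound for} $\R$ if $\R$ terminates or has
an infinite $(\SDP(\R),\R)$-chain. Like AFP, positivity looks only at
the argument patterns of a rule and at which meta-variables it uses.
Accordingly, say that $\R'$ \emph{extracts no more than} $\R$ if for
every rule $\g\ \vec\ell \rul r'$ of $\R'$ and $Z \in \FMV(r')$ there
is a rule $\f\ \vec\ell \rul r$ of $\R$ with $Z \in \FMV(r)$. One such
AFSM is the \emph{projection system} $\Pi(\R)$. For each rule $\f\
\vec\ell \rul r$ and each $Z \in \FMV(r)$ it has a rule
\[
\sy{prj}\ \vec\ell \rul \lambda \vec y.\meta{Z}{\vec y}
\]
with its own fresh symbol $\sy{prj}$. It is properly applied and has no
DPs.

\begin{definition}[Simple AFSM]
An AFSM $\R$ is \emph{simple} if in each rule $\f\ \vec\ell \rul r$,
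every $Z \in \FMV(r)$ occurs only once in $\vec\ell$, and in the
pattern $\ell_i$ that contains it, variables occur only as arguments of
meta-variables.

The way from the root of $\ell_i$ to $\meta{Z}{\vec y}$ then spells a
word, in which we take a binder to be live exactly if its variable is
among $\vec y$. Let $\A(\R)$ consist of all suffixes of these words
that start with a selection.
\end{definition}

For instance, all left-linear AFSMs without $\lambda$ in their
left-hand sides are simple. A simple AFSM $\R$ is $\A(\R)$-passing.

\begin{theorem}\label{thm:optimal}
For a finite simple AFSM $\R$, the following are equivalent, and
decidable in polynomial time:
\begin{enumerate}
\item $G(\A(\R))$ has no odd cycle;
\item $\R$ is positive;
\item static DPs are sound for every AFSM that extracts no more than
  $\R$;
\item $\Pi(\R)$ terminates.
\end{enumerate}
\end{theorem}

\begin{proof}[sketch]
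The main implication is from (4) to (1). Along a positive edge a term
can hand a value to its context, and along a negative edge it can
receive one. An odd cycle thus yields a term that can receive itself.
\qed
\end{proof}

\section{Guarded dependency pairs}\label{sec:guarded}

A static chain may instantiate the bound variables of a right-hand side
arbitrarily. We now admit only those instances that evaluation of the
right-hand side can produce. In this section $\R$ is an arbitrary AFSM.
Complete proofs are in Appendix~\ref{app:guarded}.

\subsection{Guarded chains}

\begin{definition}[Sites]
Let $\f\ \vec\ell \rul r$ be an extended rule. A meta-variable $Z$ of
this rule is:
\begin{itemize}
\item \emph{inert} if it has base type (and hence arity $0$);
\item \emph{plain} if it is not inert, occurs only once in $\vec\ell$,
  and some $\ell_i$ equals $\lambda x_1 \dots
  x_k.\meta{Z}{x_1,\dots,x_k}$, where for $k > 0$ we also require that
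  all rules of $\R$ have base type; we then call position $i$ plain
  too;
\item \emph{hidden} otherwise.
\end{itemize}
A \emph{site} is an occurrence $\omega$ in $r$ of a defined symbol (a
\emph{static} site) or of a hidden meta-variable (a \emph{collapsing}
site). A \emph{guarded pair} is an extended rule together with one of
its sites.
\end{definition}

To follow a site through a computation, we \emph{underline} occurrences
of defined symbols; $|s|$ is $s$ without underlines. Let
$r^\omega\gamma$ be $r\gamma$ with all defined symbols underlined that
originate at $\omega$. For a static site these are the copies of the
symbol itself. For an occurrence of $Z$ they are the defined symbols
that $\gamma(Z)$ contributes there.

\begin{definition}[Tracing]\label{def:tracing}
The relation $\tr$ on terms with underlines is given by:
\begin{enumerate}
\item $\lambda x.s \tr s$ and $h\ s_1 \cdots s_n \tr s_i$;
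\item $s \tr t$ if $s \Rightarrow_\beta t$;
\item $\f\ s_1 \cdots s_n \tr r\gamma$ for an extended rule $\f\ \ell_1
  \cdots \ell_n \rul r$, if $s_i = \ell_i\gamma$ at the plain positions
  and $|s_i| \reds \ell_i\gamma$ at the others. The head $\f$ may be
  underlined.
\end{enumerate}
\end{definition}

Thus underlines survive a rule step only inside plain meta-variables.

\begin{definition}[Guarded chain]\label{def:guarded}
A \emph{guarded chain} is a sequence of guarded pairs $(\ell_i \rul
r_i,\omega_i)$, with substitutions $\gamma_i$ and terms $s_i,t_i$, such
that:
\begin{enumerate}
\item $s_i = \ell_i^\sharp\gamma_i$ and $t_i \reds s_{i+1}$;
\item $t_i = |u|^\sharp$ for some $u$ with an underlined head such that
  $r_i^{\omega_i}\gamma_i \tr^* u$ (the \emph{guard});
\item if $\omega_i$ is an occurrence of $\g$ with arguments $\vec p$,
  then $t_i = (\mathit{metafy}(\g^\sharp\ \vec p)\ \vec Y)\gamma'$ for
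  some fresh $\vec Y$ and some $\gamma'$ that extends $\gamma_i$.
\end{enumerate}
\emph{Minimal} and \emph{formative} guarded chains are defined as
before.
\end{definition}

By (1) and (3), a guarded chain without collapsing sites is an ordinary
chain of non-collapsing DPs. Existing techniques therefore apply to it,
and the guard is additional information.

\begin{theorem}\label{thm:complete}
For every AFSM $\R$, the following are equivalent:
\begin{enumerate}
\item $\R$ is non-terminating;
\item there is an infinite guarded chain;
\item there is an infinite minimal formative guarded chain.
\end{enumerate}
In an infinite guarded chain, every $t_i$ becomes non-terminating when
its mark $\sharp$ is removed.
\end{theorem}

\begin{proof}[sketch]
A guarded chain yields an infinite $(\red \cup \rhd)$-sequence.
Conversely, we take such a sequence that works at the root, and label
each defined symbol by the step that created it. The steps become the
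rules of an infinite auxiliary AFSM in which only the plain
meta-variables remain. This AFSM is positive, whatever $\R$ is.
Thm.~\ref{thm:static} then provides infinitely many steps, each of
which creates the head symbol of the next. \qed
\end{proof}

In particular, if no right-hand side contains a hidden meta-variable,
then static pairs with guards are sound \emph{and} complete.

\subsection{Using guards}

\begin{example}
The incompleteness example of \cite{FK19} has the rules $\f\ \sy 0 \rul
\g\ (\lambda x.\f\ x)$ and $\g\ (\lambda x.\meta{F}{x}) \rul
\meta{F}{\sy 1}$. As $F$ is plain, the second rule has no sites. From
$\g\ (\lambda x.\ul f\ x)$, the only underlined calls that can be
traced are $\ul f\ \sy 1$ and $\ul f\ y$ with $y$ a variable. Neither
$\f^\sharp\ \sy 1$ nor $\f^\sharp\ y$ reduces to $\f^\sharp\ \sy 0$, so
there is no guarded chain of length two.
\end{example}

\begin{example}[Trees]
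Take the first two rules of Ex.~\ref{ex:comp}, for lists of trees, and
add $\sy{walk}\ (\sy{node}\ L) \rul \sy{node}\ (\sy{map}\ \sy{walk}\
L)$. The DP $\sy{walk}^\sharp\ (\sy{node}\ L) \arrdp \sy{walk}^\sharp\
Y$ admits an infinite chain. Now consider its guard. The terms with an
underline that can be traced from $\sy{node}\ (\sy{map}\ \ul{walk}\
\gamma(L))$ are $\ul{walk}$ and terms of the forms
\[
\sy{node}\ (\sy{map}\ \ul{walk}\ a),\quad \sy{map}\ \ul{walk}\ a,\quad
\sy{cons}\ (\ul{walk}\ a)\ (\sy{map}\ \ul{walk}\ b),\quad \ul{walk}\ a,
\]
where $a$ and $b$ are reachable from $\gamma(L)$ by $\red \cup \rhd$.
So the argument of $\sy{walk}^\sharp$ descends, and a minimal guarded
chain cannot use this site forever. Otherwise it ends up using only the
recursive call of $\sy{map}$, where the list descends. Hence the AFSM
terminates.
\end{example}

\begin{example}[Prenex forms]
Let $\sy{all} : (\sy o \to \sy o) \to \sy o$ and consider
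\[
\sy{and}\ (\sy{all}\ (\lambda x.\meta{P}{x}))\ Q \rul
\sy{all}\ (\lambda x.\sy{and}\ \meta{P}{x}\ Q).
\]
This AFSM is simple and has a negative loop at $\sy o$, so it is not
positive. Suppose it has an infinite minimal guarded chain. There are
no plain meta-variables, so every rule step erases all underlines. A
call traced from the site $P$ is therefore reachable from
$\meta{P}{y}\gamma_i$ for a fresh variable $y$. For $i \ge 1$ that term
terminates by minimality, so the last claim of
Thm.~\ref{thm:complete} excludes this site. At the site $\sy{and}$, the
first argument of $t_i$ is a reduct of $\meta{P}{y}\gamma_i$, so the
first argument descends. Hence the AFSM terminates.
\end{example}

\subsection{Limits of a common generalisation}

Thm.~\ref{thm:static} needs no collapsing pairs and gives computable
chains. Neither feature can be added to Thm.~\ref{thm:complete}, even
for PA-AFP AFSMs.

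\begin{example}\label{ex:limit1}
Let $\sy{lim} : (\sy{nat} \to \sy{ord}) \to \sy{ord}$, with rules
\[
\sy{out}\ (\sy{lim}\ H)\ N \rul H\ N \qquad\qquad
\f\ \sy 0 \rul \sy{lim}\ (\lambda x.\sy{out}\ (\f\ x)\ x).
\]
This AFSM is PA-AFP, and $\sy{out}\ (\f\ \sy 0)\ \sy 0$ reduces to
itself. All static sites belong to the second rule, whose left-hand
side $\f\ \sy 0$ terminates. So there is no infinite guarded chain of
static sites. The same holds for \emph{any} notion of guard which
ensures that each call is reached from the previous one by a non-empty
$(\red \cup \rhd)$-sequence.
\end{example}

\begin{example}\label{ex:limit2}
Consider the base-type rules $\sy a \rul \g\ (\lambda x.\sy h\ x)$,\ \
$\g\ F \rul \sy a$ and $\sy h\ \sy 0 \rul \sy a$. The site $\sy h$ only
yields calls $\sy h\ y$ with $y$ a variable. So every infinite guarded
chain passes through $\g^\sharp\ (\lambda x.\sy h\ x)$. This argument
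is not computable, since $\sy h\ \sy 0$ is non-terminating.
\end{example}

In Ex.~\ref{ex:limit1}, the variable $x$ is instantiated by the context
of the call. For positive AFSMs, the loss of this context is the only
obstacle.

\begin{theorem}\label{thm:thread}
Every infinite reduction in a positive AFSM contains rule steps $n_0 <
n_1 < \dots$ such that the head symbol of the redex of step $n_{i+1}$
descends from a static site of the rule applied in step $n_i$.
\end{theorem}

As this concerns every infinite reduction, it holds under any reduction
strategy.

\section{Conclusions and Future Work}\label{sec:conclusions}

We have extended the chain theorem of \cite{FK19} to positive AFSMs and
shown that, for finite simple AFSMs, no weaker condition on pattern
matching suffices. With guards, and with collapsing pairs for hidden
meta-variables only, the method is sound and complete for all AFSMs.

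\smallskip
\emph{Future work.}
For patterns that are non-linear or that match on bound variables, we
have shown only that positivity is sufficient, and we do not know an
exact criterion. Guards are reachability conditions, so a tool has to
approximate them, as it does for the dependency graph. Control-flow
analysis is a natural candidate. We have not implemented these results.

\appendix

\section{Positivity and computability}\label{app:comp}

\subsection{Positive access sets and the set $C$}

\begin{proof}[of Lemma~\ref{lem:positive}]
If $\A$ is positive, then the rank is constant on a closed walk. The
sign changes exactly at its negative edges, so their number is even.

Conversely, let $\A$ be finite with no odd cycle. Each type reaches
only finitely many types; let their number be its rank. No edge
increases the rank, and an edge preserves it only inside a strongly
connected component. Fix a base point in each component. All walks from
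the base point to a given node of the component have the same number of
negative edges modulo $2$, since they can be closed by the same return
walk. This parity defines the sign.

An AFP AFSM is $\A$-passing for $\A = \{(\f,n,i) \mid i \in
\mathit{Acc}(\f),\ i \le n\}$. We show that this set is positive. Let
$h(\iota)$ be the ordinal height of the sort $\iota$ under $\succ$, and
let $h(\sigma)$ be the largest height of a sort in $\sigma$. Call
$\sigma$ \emph{pure} of sign $+$ (or $-$) if the sorts of height
$h(\sigma)$ occur in it only positively (or only negatively). A pure
type gets this sign and rank $\omega \cdot h(\sigma)$. Any other type
gets any sign and rank $\omega \cdot h(\sigma) +
\mathit{size}(\sigma)$.

Consider an edge from $\sigma \to \tau$ to $\sigma$ or $\tau$. The rank
decreases if $h$ decreases or if $\sigma \to \tau$ is not pure.
Otherwise the target is pure, of the same rank and of the required
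sign. The edge of $(\f,n,i)$ goes from a type $\sigma$ with output sort
$\iota$ to $\sigma_i$, and $h(\sigma_i) \le h(\iota) \le h(\sigma)$. If
$h(\sigma_i) < h(\sigma)$, the rank decreases. Otherwise $\sigma_i$ is
pure of sign $+$. As $\iota$ occurs positively in $\sigma$, the type
$\sigma$ is either pure of sign $+$ or not pure. In both cases the edge
is as required. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:C}]
Let $\Phi(I)$ be the set of terms from which all $(\red \cup
\leadsto_I)$-sequences are finite and consist of quiet terms. Then
$\Phi$ is antitone. Write $I_\sigma$ for the terms of type $\sigma$ in
$I$. A $\leadsto_I$-step changes the type along a positive edge, and it
uses elements of $I$ only at the targets of negative edges from the
current type. Hence $\Phi(I)_\sigma$ depends only on those $I_\tau$ for
which $\tau$ is reached from $\sigma$ by positive edges followed by one
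negative edge. Such a $\tau$ has either smaller rank than $\sigma$, or
the same rank and the opposite sign.

We define $C$ by recursion on the rank $\alpha$. Order the families
$(I_\sigma)$, for $\sigma$ of rank $\alpha$, by $\subseteq$ at sign $+$
and by $\supseteq$ at sign $-$. This is a complete lattice. With $C$
fixed at smaller ranks, $\Phi$ acts monotonically on it. By Tarski's
theorem it has a fixpoint, which we take as $C$ at rank $\alpha$. Then
$C = \Phi(C)$. \qed
\end{proof}

\subsection{Properties of computable terms}

Call $t'$ a \emph{successor} of $t$ if $t \red t'$ or $t \leadsto_C
t'$. By Thm.~\ref{thm:C}, a term is computable if and only if it is
quiet and all its successors are computable. Moreover, the successor
relation is well-founded on $C$.

A term $t$ is \emph{critical} if it is not computable, but $t\ u$ is
computable for all computable $u$. At base type the second condition is
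vacuous. By induction on types, every non-computable $t$ has a critical
extension $t\ \vec u$ with computable $\vec u$. A non-computable reduct
of a critical term is critical.

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item Computable terms terminate, and $C$ is closed under reduction and
  application.
\item If $u$ and $s[x:=u]\ \vec v$ are computable, then so is $(\lambda
  x.s)\ u\ \vec v$.
\item Let $h$ be a variable or function symbol, but not a trap for a
  computable term. If $h\ \vec s$ is critical and all $s_i$ are
  computable, then steps in the arguments followed by one head step with
  a rule lead to a non-computable term. In particular, $h$ is
  computable unless it is a defined symbol.
\item If $s[x:=u]$ is computable for all computable $u$, then so is
  $\lambda x.s$. In particular, no abstraction is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate.

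(2) The term is quiet: $u$ is quiet, and a violation in $\lambda x.s$
or $\vec v$ would persist in $c := s[x:=u]\ \vec v$. We show that its
successors are computable by induction first on $c$ under the
transitive closure of the successor relation, and second on $u$ under
$\red$. The head step gives $c$. A step in $s$ or $\vec v$, or appending
a computable argument, replaces $c$ by a successor. A step in $u$
reduces $c$ in zero or more steps. No path applies, since paths start
with a selection.

(3) We first treat variables $h$, and then function symbols. In both
cases we use induction on $\vec s$ under $\red$. The term $h\ \vec s$
is quiet, because all $s_i$ are quiet and $h$ is not a trap for any of
them. Its applications to computable terms are computable by
assumption.

If $h$ is a variable, then no path applies. If $h$ is a function
symbol, then a path first selects some computable $s_i$. The binder
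letters that directly follow preserve computability: $s[x:=u]$ is a
reduct of $(\lambda x.s)\ u$, and variables are already known to be
computable. The rest of the path is empty or lies in $\A$, so it
preserves computability as well.

Thus some one-step reduct of $h\ \vec s$ is not computable, and hence
critical. If it arises by a head step we are done. Otherwise the
induction hypothesis applies. For the last claim, note that a
non-computable $h$ has a critical extension.

(4) Taking $u = x$ shows that $s$ is computable. So $\lambda x.s$ is
quiet, and we can use induction on $s$ under $\red$. The reducts of
$\lambda x.s$ are computable by the induction hypothesis, and its
applications by (2). No path applies. The last claim follows because
$s[x:=u]$ is a reduct of $(\lambda x.s)\ u$. \qed
\end{proof}

Let $\gamma$ be a substitution for meta-variables. A meta-term $s$ is
\emph{$\gamma$-computable} if $s(\gamma \cup \delta)$ is computable for
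all $\delta$ that map $\FV(s)$ to computable terms. By
Lemma~\ref{lem:C}(4), $(\lambda \vec x.s)\gamma$ is then computable,
where $\FV(s) = \{\vec x\}$.

\begin{lemma}\label{lem:access}
If $\ell$ is a closed pattern, $\ell\gamma$ is computable and $\ell
\acc \meta{Z}{\vec x}$, then $\gamma(Z)$ is computable.
\end{lemma}

\begin{proof}
As $\gamma(Z) = (\lambda \vec x.\meta{Z}{\vec x})\gamma$, it suffices
to show that each clause of Def.~\ref{def:positive} preserves
$\gamma$-computability. Let $\delta$ map the free variables of the
target of the clause to computable terms, and extend it by the
identity.

In (a), $s(\gamma \cup \delta)$ is a reduct of $((\lambda x.s)(\gamma
\cup \delta))\ \delta(x)$. In (b), we have $s(\gamma \cup \delta)
\leadsto_C s|_w(\gamma \cup \delta)$, by substituting $\delta(x)$ at
each live binder $\lambda x$ and a variable at each idle one.

In (c), suppose that $u := s_i(\gamma \cup \delta)$ is not computable,
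and let $x : \sigma$. Then $\sy{trap}_{\sigma,i,u}$ is computable by
Lemma~\ref{lem:C}(3). Change $\delta(x)$ to this trap. As $x \notin
\FV(s_i)$, the $i$th argument of $(x\ \vec s)(\gamma \cup \delta)$ is
still $u$. So this term is not quiet, which contradicts
$\gamma$-computability of $x\ \vec s$. \qed
\end{proof}

\section{Static dependency pairs}\label{app:static}

\subsection{Soundness}

\begin{proof}[of Lemma~\ref{lem:formative}]
We use induction first on $s$ under $\red \cup \rhd$, and second on the
length of the reduction. In case (i) take $\gamma' = \gamma$. Otherwise,
if $\ell = \meta{Z}{\vec x}$, take $\gamma'(Z) = \lambda \vec x.s$. For
other $\ell$, if the reduction has no head step, apply the induction
hypothesis to the body or to the arguments of $s$. The results can be
combined since (i) fails. If the first head step is a $\beta$-step, it
can be done at once, and the induction hypothesis applies to its
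result. Finally, let $s \reds \ell'\delta \red r'\delta \reds
\ell\gamma$ for an extended rule $\ell' \rul r'$. The second induction
hypothesis gives an $\ell'$-formative reduction $s \reds \ell'\delta'$
with $\delta' \reds \delta$. The first then applies to $r'\delta' \reds
\ell\gamma$. \qed
\end{proof}

Write $s \unrhd_\gamma t$ if $s \unrhd_A t$ for some $A$ that $\gamma$
respects, and $s \rhd_\gamma t$ if in addition $s \neq t$. The relation
$\rhd_\gamma$ is transitive and well-founded.

\begin{lemma}\label{lem:head}
Let $v$ be a meta-term without traps, and let $\gamma$ map $\FMV(v)$ to
computable terms. If $v$ is not $\gamma$-computable, but every $v'$
with $v \rhd_\gamma v'$ is, then the head of $v$ is a defined symbol.
\end{lemma}

\begin{proof}
In all other cases $v(\gamma \cup \delta)$ is computable for every
computable $\delta$. For an abstraction, use Lemma~\ref{lem:C}(4). For
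a head $\beta$-redex, use Lemma~\ref{lem:C}(2). In the remaining cases
the arguments are $\gamma$-computable, so it suffices to consider the
head. For a variable $x$, the term $\delta(x)$ is computable. A
constructor is computable by Lemma~\ref{lem:C}(3). For a head
$\meta{Z}{\vec t}$ with $\gamma(Z) = \lambda \vec x.b$, let $u_j =
t_j(\gamma \cup \delta)$ if $x_j \in \FV(b)$, and let $u_j$ be a
variable otherwise. All $u_j$ are computable, and $\meta{Z}{\vec
t}(\gamma \cup \delta)$ is a reduct of $\gamma(Z)\ \vec u$. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:static}]
A \emph{bad call} is a term $\f^\sharp\ s_1 \cdots s_{k(\f)}$, where
$s_1,\dots,s_N$ are computable terms with $N \ge k(\f)$, and $\f\ s_1
\cdots s_n$ is critical for some $n \le N$.

\smallskip
\emph{A bad call exists.} Take a non-terminating term without traps.
For empty $\gamma$, it is not $\gamma$-computable. Apply
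Lemma~\ref{lem:head} to a $\rhd_\gamma$-minimal term below it with this
property. We obtain a non-computable term $\f\ \vec s$ with $\f$
defined and $\vec s$ computable. Extend it to a critical term, and then
drop arguments or append variables.

It remains to show that each bad call reduces formatively to the
left-hand side of an instantiated DP, which satisfies the conditions
for a computable chain and whose right-hand side is again a bad call.

\smallskip
\emph{Choosing the rule.} Consider a bad call as above, with $k =
k(\f)$. By Lemma~\ref{lem:C}(3) there are a rule $\ell \rul r$, with $j
\le \min(n,k)$ arguments, and a substitution $\gamma$ such that $\f\
s_1 \cdots s_j \reds \ell\gamma$ and $r\gamma\ s_{j+1} \cdots s_n$
reduces to a non-computable term. So it is itself not computable. Let
$\vec X = X_{j+1} \cdots X_k$ be fresh and put $\gamma(X_i) = s_i$. For
$r' := r\ X_{j+1} \cdots X_{\min(n,k)}$, the term $r'\gamma$ is not
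computable, since $C$ is closed under application.

By Lemma~\ref{lem:formative} we may replace $\gamma$ by a substitution
that reduces to it, such that $\f^\sharp\ s_1 \cdots s_k \reds
(\ell\ \vec X)^\sharp\gamma$ is formative. Then $r'\gamma$ is still not
computable. If $n < k$, it is a reduct of $\f\ s_1 \cdots s_n$, and
hence critical. The arguments of $(\ell\ \vec X)\gamma$ are computable.
So by Lemma~\ref{lem:access}, $\gamma$ maps $\FMV(r\ \vec X)$ to
computable terms.

\smallskip
\emph{Choosing the call.} We find a meta-term $v = \g\ \vec p$ with
$\g$ defined and $r\ \vec X \unrhd_\gamma v$, and computable $\delta$
and $\vec u$, such that:
\begin{itemize}
\item[$(*)$] every $v'$ with $v \rhd_\gamma v'$ is $\gamma$-computable,
  and $v(\gamma \cup \delta)\ \vec u$ has a critical prefix.
\end{itemize}
First suppose that some $v$ with $r\ \vec X \unrhd_\gamma v$ is not
$\gamma$-computable. Take a minimal one and apply Lemma~\ref{lem:head}.
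Choose $\delta$ such that $v(\gamma \cup \delta)$ is not computable,
and let $\vec u$ give a critical extension.

Otherwise we have $n < k$. Write $r\ \vec X = r'\ \vec X'$. The closed
meta-term $r'$ is not an abstraction, since $r'\gamma$ is critical.
Suppose it has a head $\beta$-step to $r''$. Then $r\ \vec X
\unrhd_\gamma r''\ \vec X'$, and the argument of the redex is
$\gamma$-computable. By Lemma~\ref{lem:C}(2), $r''\gamma$ is not
computable, and so it is critical again. Repeating this, we reach a
closed meta-term $q$ whose head is not an abstraction, with $q\gamma$
critical and $r\ \vec X \unrhd_\gamma q\ \vec X'$. Now $q \rhd_\gamma
v'$ implies $q\ \vec X' \rhd_\gamma v'$, so all such $v'$ are
$\gamma$-computable. By Lemma~\ref{lem:head} the head of $q$ is
defined. Take $v = q\ \vec X'$, with $\delta$ and $\vec u$ empty.

\smallskip
\emph{Extending the chain.} The meta-term $v$ yields a DP $(\ell\ \vec
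X)^\sharp \arrdp p\ (A)$ in $\SDP(\R)$ such that $\gamma$ respects $A$;
passing to a minimal subset of conditions preserves this. Extend
$\gamma$ to the new meta-variables of $p$. Those introduced by
$\mathit{metafy}$ get their values from $\delta$. The appended ones get
the values $\vec u$, followed by variables. By $(*)$, $p\gamma$ is a
bad call. It is computable, because $\g^\sharp$ is a constructor with
computable arguments. Any $v''$ with $p \rhd_\gamma v''$ is an appended
meta-variable or, up to the replacement made by $\mathit{metafy}$, a
meta-term $v'$ with $v \rhd_\gamma v'$. So it is $\gamma$-computable by
$(*)$. Hence the chain that we build is computable. \qed
\end{proof}

\subsection{Optimality}

\begin{proof}[of Thm.~\ref{thm:optimal}]
Lemma~\ref{lem:positive} shows that (1) implies (2). An AFSM that
extracts no more than a positive one is positive, so (2) implies (3) by
Thm.~\ref{thm:static}. As $\Pi(\R)$ has no DPs, (3) implies (4).

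Every cycle uses an edge that comes from a path, so it stays within the
components of the types that occur in the left-hand sides. Thus (1) is
a reachability problem on polynomially many pairs of a type and a
parity. It remains to turn an odd cycle into an infinite reduction in
$\Pi := \Pi(\R)$.

\smallskip
\emph{Boxes.} Each arrow type and each path contributes one positive
edge, from a type $\rho$ to a type $\tau$, and negative edges from
$\rho$ to the types of certain variables $\vec x$. For each of them we
define terms $\mathit{in}[b] : \rho$, which bind $\vec x$ in $b :
\tau$, and $\mathit{out}[v;\vec a] : \tau$, such that
\[
\mathit{out}[\mathit{in}[b];\vec a] \Rightarrow_\Pi^+ b[\vec x := \vec a].
\]
For an arrow type, let $\mathit{in}[b] = \lambda x.b$ and
$\mathit{out}[v;a] = v\ a$.

A path of $\A(\R)$ leads from a sub-pattern $q$ of some $\ell_i$ to
$\meta{Z}{\vec y}$, where $\sy{prj}\ \vec\ell \rul \lambda \vec
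y.\meta{Z}{\vec y}$ is in $\Pi$. Here $\vec x$ are those of $\vec y$
that are bound inside $q$. For each other meta-variable $Y$, replace
all its applications $\meta{Y}{\dots}$ in $\vec\ell$ by one fresh free
variable. Let $\mathit{in}[b]$ be $q$ with $b$ in place of
$\meta{Z}{\vec y}$. As $\R$ is simple, this term contains no variable
that is bound in $\ell_i$ outside $q$. Let $\mathit{out}[v;\vec a] =
\sy{prj}\ \vec\ell'\ \vec a'$. Here $\vec\ell'$ is $\vec\ell$ with $v$
in place of $q$, and $\vec a'$ is $\vec y$ with $\vec a$ in place of
$\vec x$ and fresh variables elsewhere. As $Z$ occurs only once, the
projection rule applies, and $\beta$-steps give the required result.

\smallskip
\emph{Walks.} Fix a sort $\iota$. We claim that for each walk from
$\sigma$ to $\tau$ there are variables $y : \sigma$, $z : \tau$ and $m
: \tau \to \iota$, and terms $E : \sigma$ and $K : \iota$ with $y
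\notin \FV(E)$, such that
\[
K[y:=E] \Rightarrow_\Pi^* D[m\ z]
\]
for a context $D$ with no binder above the hole. If the walk has an
even number of negative edges, then $m \notin \FV(E)$ and $z \notin
\FV(K)$. If the number is odd, then $z \notin \FV(E)$ and $m \notin
\FV(K)$.

For the empty walk take $E = z$ and $K = m\ y$. To append an edge, take
its box and fresh variables $z',m',c,d,\vec a$ of suitable types. For
the positive edge, substitute in $E$ and $K$
\[
z := \mathit{in}[z'], \qquad m := \lambda v.m'\ \mathit{out}[v;\vec a].
\]
The instance of $m\ z$ reduces to $m'\ z'$. For the negative edge to
the type of $x_j$, substitute
\[
z := \mathit{in}[c\ (m'\ x_j)], \qquad
m := \lambda v.d\ \mathit{out}[v;a_1,\dots,a_{j-1},z',a_{j+1},\dots].
\]
The instance of $m\ z$ reduces to $d\ (c\ (m'\ z'))$. Now $m'$ occurs
where $z$ did, and $z'$ where $m$ did. This proves the claim.

\smallskip
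\emph{The loop.} For an odd cycle we have $\tau = \sigma$. Put $M =
\lambda y.K[z:=y]$ and $T = E[m:=M]$. Since $z \notin \FV(E)$ and $m
\notin \FV(K)$,
\[
M\ T \Rightarrow_\beta K[y:=T,z:=T] = K[y:=E][m:=M,z:=T]
\Rightarrow_\Pi^* D'[M\ T]
\]
for some context $D'$. Hence $M\ T$ is non-terminating. \qed
\end{proof}

\section{Guarded dependency pairs}\label{app:guarded}

\begin{proof}[of Thm.~\ref{thm:complete}]
Clearly (3) implies (2). If $s \tr t$, then $|s|\ (\red \cup \rhd)^*\
|t|$. So in a guarded chain with the marks $\sharp$ removed, $s_i \red
r_i\gamma_i\ (\red \cup \rhd)^*\ t_i \reds s_{i+1}$. This shows that
(2) implies (1), and it proves the last claim. We prove that (1)
implies (3) in five steps.

\smallskip
\emph{Step 1: a sequence of non-terminating terms.} Let $u_0$ be
non-terminating. In \emph{stage $n$} we obtain a non-terminating term
$u_{n+1}$ from $u_n$ by the first case that applies.
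\begin{enumerate}[label=(\alph*)]
\item If $u_n = \lambda x.s$, then $u_{n+1} = s$, with $x$ fresh.
\item If $u_n = h\ \vec s$ and some $s_i$ is non-terminating, then
  $u_{n+1} = s_i$.
\item If $u_n = (\lambda x.s)\ u\ \vec v$, then $u_{n+1} = s[x:=u]\
  \vec v$. This term is non-terminating. Indeed, if an infinite
  reduction of $u_n$ has a head step, then $u_{n+1}$ reduces to the
  result of the first one. Otherwise $s$ is non-terminating.
\item Otherwise $u_n = \f\ \vec s$ with $\vec s$ terminating. Steps in
  the arguments lead to $\ell\gamma$, for an extended rule $\ell \rul
  r$ with $r\gamma$ non-terminating. We put $u_{n+1} = r\gamma$, after
  adjusting $\gamma$ as follows.
\end{enumerate}
Replacing $\gamma$ by a substitution that reduces to it keeps $r\gamma$
non-terminating. So by Lemma~\ref{lem:formative} we may assume that
$u_n^\sharp \reds \ell^\sharp\gamma$ is formative. This holds by case
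(i) or (iii), as $\f^\sharp$ is a constructor.

Next let $i$ be a plain position, with $\ell_i = \lambda x_1 \dots
x_k.\meta{Z}{\vec x}$, so $s_i \reds \gamma(Z)$. Suppose that $s_i =
\lambda x_1 \dots x_j.s'$ with $j < k$, where $s'$ is not an
abstraction. Then $s'$ has functional type and reduces to an
abstraction, so its reduction has a head step. All rules have base
type, so the first head step is a $\beta$-step, and it can be done at
once. After finitely many such \emph{exposing steps}, $s_i$ has become
a term with $k$ leading abstractions that still reduces to $\gamma(Z)$.
We take this term as the new $\gamma(Z)$; for $k = 0$ it is $s_i$
itself. The other arguments are unaffected, as $Z$ occurs only once.
The reduction stays formative, by cases (ii), (iv) and (v).

\smallskip
\emph{Step 2: labels.} We attach a label to every occurrence of a
defined symbol in $u_n$, and call the result $\hat u_n$. Label $u_0$
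arbitrarily. In stages (a)--(c), and in exposing steps, labels are
carried along. In a stage $n$ of kind (d), let $\theta_n$ give the
plain meta-variables their labelled values. Let $r_n$ be the meta-term
obtained from $r$ by substituting $\gamma$ for the inert and hidden
meta-variables only. Give each occurrence of a defined symbol in $r_n$
a new label, which we say is \emph{born at $n$}. Call the result $\hat
r_n$, and put $\hat u_{n+1} = \hat r_n\theta_n$.

\smallskip
\emph{Step 3: an auxiliary AFSM.} Regard each labelled symbol $\f^b$ as
a function symbol of its own. For each stage $n$ of kind (d), with
$\hat u_n = \f^b\ s_1 \cdots s_m$, let $\R'$ contain the rule
\[
\f^b\ \ell'_1 \cdots \ell'_m \rul r'_n.
\]
Here $\ell'_i = \ell_i$ if $i$ is plain, and $\ell'_i$ is a fresh
meta-variable of arity $0$ otherwise. The right-hand side $r'_n$ is
$\hat r_n$ with all free variables replaced by constructors $\bot$ of
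the same type. The AFSM $\R'$ is $\emptyset$-passing, and hence
positive.

A \emph{blurring} of a term replaces some free occurrences of variables
by $\bot$. Each stage leads from any blurring of $\hat u_n$ to some
blurring of $\hat u_{n+1}$: by $\rhd$ in (a) and (b), by a $\beta$-step
in (c), and by the exposing steps and the rule above in (d). So $\R'$
is non-terminating.

By Thm.~\ref{thm:static} there is an infinite $(\SDP(\R'),\R')$-chain.
Let its $i$th DP come from the rule of stage $n_i$. The head of $\hat
u_{n_{i+1}}$ occurs in $r'_{n_i}$, so its label is born at $n_i$. In
particular $n_0 < n_1 < \dots$.

\smallskip
\emph{Step 4: following a label.} Fix $i$ and write $n = n_i$ and $n' =
n_{i+1}$. Let $\ell \rul r$ and $\gamma$ be those of stage $n$, and let
$b$ be the label of the head of $\hat u_{n'}$.

We first describe what a stage $j$ does to labelled subterms. It
\emph{takes apart} only $\hat u_j$, the prefixes of $\hat u_j$, and, in
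plain arguments, the leading abstractions and the terms that undergo
exposing steps, together with their prefixes. Those in plain arguments
have functional type and an abstraction as their head. A subterm that
contains one that is taken apart is itself taken apart. Every other
subterm is erased, or is copied as a whole, possibly with terms
substituted for variables bound above it. The non-plain arguments in
(d) count as erased, since their labels are lost.

Suppose that $b$ stems from $\gamma(Z)$ for an inert $Z$. Then every
occurrence of $b$ in $\hat u_{n+1}$ lies in a labelled copy of $e :=
\gamma(Z)$, and no free variable of this copy is bound above it. The
term $e$ has base type. It terminates, being a subterm of a reduct of
an argument of $u_n$. So $e$ differs from every $u_j$, and no such copy
is ever taken apart or changed by a substitution. By induction on $j$,
every occurrence of $b$ in $\hat u_j$ lies in such a copy. But the only
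base-type subterm of $\hat u_{n'}$ that can contain its head is $\hat
u_{n'}$ itself. So $u_{n'} = e$, a contradiction.

Hence $b$ stems from a site $\omega$ of $r$. Suppose that $\omega$ is
an occurrence of $\g$ with arguments $\vec p$. We claim that for $j >
n$, every occurrence of $b$ in $\hat u_j$ is the head of a labelled
copy of $(\g\ \vec p)(\gamma \cup \delta)$ for some $\delta$ on
$\FV(\vec p)$, where the free variables contributed by $\gamma$ are not
bound above this copy. This holds for $j = n+1$. A stage takes such a
copy apart only if it is a prefix of $\hat u_j$, and then its head
disappears. A substitution for variables bound above the copy only
changes $\delta$. This proves the claim. For $j = n'$ it gives
\begin{equation}\label{eq:instance}
u_{n'} = (\g\ \vec p)(\gamma \cup \delta)\ \vec v
\quad\text{for some $\delta$ and $\vec v$.}
\end{equation}

\smallskip
\emph{Step 5: the chain.} In $\hat u_{n+1},\dots,\hat u_{n'}$,
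underline the symbols whose labels are born at $n$ and stem from
$\omega$, and then forget all labels. The first term becomes
$r^\omega\gamma$, and the last has an underlined head. Each stage in
between is a $\tr$-sequence. Stages (a) and (b) use clause (1) of
Def.~\ref{def:tracing}, stage (c) uses clause (2), and stage (d) uses
clause (2) for its exposing steps and then clause (3).

So let the $i$th guarded pair be $(\ell \rul r,\omega)$, with $\gamma_i
= \gamma$, $s_i = \ell^\sharp\gamma$ and $t_i = u_{n'}^\sharp$. We have
just verified the guard, and \eqref{eq:instance} is condition (3) of
Def.~\ref{def:guarded}. Stage $n'$ is of kind (d). So the arguments of
$t_i$ terminate, and $t_i \reds s_{i+1}$ by a formative reduction. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:thread}]
Let $\R$ be $\A$-passing with $\A$ positive. We label the defined
symbols along the given reduction. The first term is labelled
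arbitrarily, and $\beta$-steps carry labels along. Suppose step $n$
applies $\ell \rul r$. For each $Z \in \FMV(r)$, choose an occurrence
in $\ell$ as in Def.~\ref{def:positive}, and rename all other
occurrences of meta-variables in $\ell$ apart. Give the defined symbols
of $\ell$ the labels they have in the redex, and give those of $r$ new
labels, born at $n$. The resulting rule performs step $n$ on the
labelled term.

These rules form a non-terminating AFSM. It is $\A'$-passing, where
$\A'$ consists of all labelled versions of the paths in $\A$. Since
$G(\A') = G(\A)$, it is positive. By Thm.~\ref{thm:static} it has an
infinite chain. If the $i$th DP comes from step $n_i$, then the head of
the redex of step $n_{i+1}$ has a label born at $n_i$. So $n_i <
n_{i+1}$, and that symbol descends from a static site of the rule of
step $n_i$. \qed
\end{proof}

\end{document}
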